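# A sharp threshold for envy-free allocations of random goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We divide $m=sn-k$ goods, $0\le k<n$, among $n$ agents with i.i.d. additive utilities of density bounded above and below. We locate the threshold in $k$ for the existence of an envy-free allocation up to a factor $1\pm O(1/s)$. For uniform utilities it is $k=(s\pm O(1))\,s!\log n$. The result covers every remainder of $m$ modulo $n$, including the "almost divisible" cases left open by Manurangsi and Suksompong. We also give a polynomial-time algorithm that succeeds whenever $m\ge(1+\varepsilon)n\log n/\log\log n$. The constant $1$ is optimal, whereas round-robin needs a constant of at least $2$.

## 1. Introduction

There are $n$ agents and $m=m(n)$ indivisible goods. Utilities are additive. The values $u_i(j)$ are drawn independently from a fixed distribution $\mathcal D$ on $[0,1]$ whose density lies between constants $\alpha>0$ and $\beta$. An allocation is a partition $(A_1,\dots,A_n)$ of all the goods. It is *envy-free* (EF) if $u_i(A_i)\ge u_i(A_{i'})$ for all $i,i'$.

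"Whp" means with probability tending to $1$ as $n\to\infty$. Logarithms are natural, constants may depend on $\mathcal D$, and $\Lambda=\log n/\log\log n$.

### Previous results

Dickerson et al. [3] proved that EF allocations exist whp when $m=\Omega(n\log n)$. The best known bounds are due to Manurangsi and Suksompong.

* If $n\mid m$ and $m\ge2n$, an EF allocation exists whp [7].
* If $m\bmod n\in[n^\varepsilon,n-n^\varepsilon]$ and $m\le c_\varepsilon n\Lambda$ for a small constant $c_\varepsilon$, then whp none exists [7].
* If $m\ge K_0n\Lambda$ for a large constant $K_0$, the round-robin allocation is EF whp [8, Theorem 3.1].

The recent papers [6, 10] quote these bounds as the known results for this model. Wu's subsidy estimates [10] also imply non-existence when $m/n$ is bounded and $1\le m\bmod n\le(1-\varepsilon)n$. These results leave a constant-factor gap for typical remainders. Near multiples of $n$, they do not determine even the order of the threshold.

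### New results

Throughout, write
$$s=\lceil m/n\rceil,\qquad k=sn-m\in\{0,\dots,n-1\},\qquad q=n-k.$$
Call $y_{ij}=1-u_i(j)$ the *deficit* of good $j$ for agent $i$, and let $\mu$ be its law. Let $p_t$ be the probability that $t$ independent deficits have sum at most $1$. For uniform utilities, $p_t=1/t!$.

**Theorem 1 (sharp threshold).** There is a constant $C$ such that, for every $m=m(n)$:

(a) if $kp_s\le(s-C)\log n$, then whp an EF allocation exists;

(b) if $kp_s\ge(s+C)\log n$, then whp no EF allocation exists.

Part (a) says nothing for $s<C$, so we treat bounded $s$ separately. Let $\tau_s$ be the supremum of all $\tau$ for which there are possibly dependent variables $Y_1,\dots,Y_s$, each with law $\mu$, such that $\sum_lY_l\ge\tau$ almost surely.

**Theorem 2 (bounded bundles).** The sequence $\tau_s$ is strictly increasing, so $\tau_s=1$ for at most one $s$. Fix $s$.

(a) If $\tau_s>1$, there is $c_s>0$ such that whp an EF allocation exists when $k\le c_s\log n$. With Theorem 1(b), the threshold is therefore $k=\Theta(\log n)$.

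(b) If $\tau_s<1$ and $k\ge1$, then whp no EF allocation exists.

We always have $\tau_2\le1$, since $Y_1$ can be arbitrarily small. For uniform utilities, $Y_2=1-Y_1$ gives $\tau_2=1$, so part (a) applies to every $s\ge3$.

**Theorem 3 (algorithm).** There are constants $c>0$ and $s_0$ and a deterministic polynomial-time algorithm that whp finds an EF allocation whenever $s\ge s_0$ and $kp_{s-5}\le c\log n$.

**Corollary 4.** Fix $\varepsilon>0$.

(a) If $m\ge(1+\varepsilon)n\Lambda$, the algorithm succeeds whp. If $m\le(1-\varepsilon)n\Lambda$ and $1\le m\bmod n\le n/2$, then whp no EF allocation exists.

(b) Let $k=n^{\gamma+o(1)}$ with $0<\gamma\le1$. The algorithm succeeds whp if $s\ge(\gamma+\varepsilon)\Lambda$, and whp no EF allocation exists if $s\le(\gamma-\varepsilon)\Lambda$.

(c) There is a constant $C'$ such that, whenever $m$ does not satisfy the hypothesis of Theorem 1(b), the algorithm succeeds whp with $m+C'n$ goods.

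**Proposition 5.** If $k,q\ge n/3$ and $s\le(2-\varepsilon)\Lambda$, then whp the round-robin allocation is not EF.

The two sides of a multiple of $n$ thus behave very differently. For uniform utilities, $rn-1$ goods suffice for every $r\ge3$, whereas $rn+1$ goods require $r\ge(1-o(1))\Lambda$.

We do not determine the exact constant in the threshold for fixed $s$. We also leave open the range $1\le k=O(\log n)$ for the single possible $s$ with $\tau_s=1$.

### Method

To prove Theorem 1(a), we plant an allocation in the instance while keeping any two deficits in a bundle independent. A second moment computation shows that the planted and true instances are close in total variation.

This adapts the weighted second moment method [1] and quiet planting [5]. We also use spread distributions [4], obtained by random sparsification as in [9]. Manurangsi [6] applied the second moment method to a different fair division model. The first moment approach to non-existence, and the use of matchings on highly valued goods together with Lemma 7, follow [7].

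## 2. Preliminaries

Write $y_i(B)=\sum_{j\in B}y_{ij}$, so that $u_i(B)=|B|-y_i(B)$. Let $F_t$ be the distribution function of a sum of $t$ independent deficits, and let $F=F_1$. We assume that $n$ is large, and pass to subsequences when splitting into cases.

The volume of a simplex gives
$$p_t=F_t(1)\ge\alpha^t/t!,\qquad F_t(x)\le(\beta x)^t/t!.\tag{1}$$
We also have
$$p_{t+1}\le\frac{\beta^2}{\alpha t}\,p_t.\tag{2}$$
To see this, take independent deficits $y_1,\dots,y_t$ and put $R=1-\sum_ly_l$. Then $p_{t+1}\le\beta\,\mathbb E[R\mathbf 1_{R>0}]$. Exchanging $y_l$ with $R$ preserves Lebesgue measure on the simplex and changes the density by a factor of at most $\beta/\alpha$. Hence $\mathbb E[R\mathbf 1_{R>0}]\le(\beta/\alpha)\mathbb E[y_l\mathbf 1_{R>0}]$. Summing over $l$ gives (2).

By the round-robin theorem of [8], **in all existence proofs we may and do assume $s\le K\Lambda$**, where $K=2K_0$. Then
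$$e^{O(s)}=n^{o(1)},\qquad s\le\log n\le n^{K/s}.\tag{3}$$
Put $\eta=n^{-1/4}$. Since $F_t(1+\eta)-p_t\le\beta^t((1+\eta)^t-1)/t!$, equations (1) and (3) give
$$F_t(1+\eta)\le(1+n^{-1/5})p_t\qquad(t\le s).\tag{4}$$

Agents $1,\dots,q$ are *large* and will receive $s$ goods. The other $k$ agents are *small* and will receive $s-1$ goods. An $s$-set $B$ is *safe* if $y_a(B)\ge1+\eta$ for every small agent $a$. An allocation with these sizes is EF if the following hold.

* **(E1)** Each large agent $i$ has $y_i(A_i)\le1$ and envies no large agent.
* **(E2)** Each small agent $a$ has $y_a(A_a)\le\eta$ and envies no small agent.
* **(E3)** Every large agent's bundle is safe.

Indeed, a large agent has utility at least $s-1$, so she envies no small agent. A small agent has utility at least $s-1-\eta$, so she envies no safe bundle.

A bipartite graph with two sides of size $N$ is *$d$-robust* if there are at least $d\min(|X|,|Y|)$ edges between any left set $X$ and right set $Y$ with $|X|+|Y|=N+1$. The complete bipartite graph is $N/2$-robust.

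**Lemma 6.** Let $N\le n$, and keep each edge of a $d$-robust graph independently with probability at least $\rho$. If $\rho d\ge\log^2n$, the kept edges contain a perfect matching with probability $1-n^{-\omega(1)}$.

*Proof.* Otherwise, by Hall's theorem, some such pair $X,Y$ spans no kept edge. This has probability at most $\sum_{x\ge1}2n^{2x}e^{-\rho dx}$. ∎

**Lemma 7.** Consider $N\ge n^{1/3}$ agents and at most $sN$ goods. Whp the following holds for all $3\le t\le s$. Whenever two agents hold $t$ goods each, and every held good has deficit at most $N^{-0.9}$ for its holder, neither agent envies the other.

*Proof.* Envy would give three goods of deficit at most $sN^{-0.9}$ for both agents. The expected number of such configurations is at most $N^2(sN)^3(\beta sN^{-0.9})^6=o(1)$. ∎

**Lemma 8.** Let $s\ge2$ and $k\le n^{1/3}$. Let the small agents in turn each take their $s-1$ favourite remaining goods, and let $U$ be the set of the $sq$ goods left. Then (E2) holds whp. Moreover, there are variables $y'_{aj}\le y_{aj}$, for $a$ small and $j\in U$, which given $U$ are i.i.d. with law $\mu$ and independent of the large agents' deficits.

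*Proof.* The small agents' sets of $s-1$ overall favourites are disjoint except with probability at most $k^2s^2/m=o(1)$. By Chernoff's bound, whp each agent has at least $s$ goods of deficit at most $\eta/s$. This gives (E2).

Condition on the chosen bundles and on each chooser's deficits for her own goods. Let $t_a$ be the largest such deficit for $a$. The variables $y_{aj}$, $j\in U$, are then independent, with law $\mu$ conditioned on $[t_a,1]$. Set
$$y'_{aj}=F^{-1}\left(\frac{F(y_{aj})-F(t_a)}{1-F(t_a)}\right).\qquad∎$$

A bundle that is safe for $y'$ is also safe for $y$.

## 3. Non-existence

The *shortfall* of an allocation is $\sum_i\max(s-|A_i|,0)$. It is always at least $k$. Put
$$\sigma_s=\min_{d\in\{1,\dots,s\}}F_s(d)/d\ \ge\ p_s/s.$$

**Lemma 9.** Suppose $s=o(\log n)$, and let $r\le n$ be an integer with $r\sigma_s\ge(s+3)\log n$. Whp no EF allocation has shortfall at least $r$.

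*Proof.* Take such an allocation. Let $I$ be the set of agents with at least $s$ goods, let $\ell=|I|$, and let $T=[n]\setminus I$. Since $m>(s-1)n$, we have $\ell\ge1$. Choose an $s$-set $B_i\subseteq A_i$ for each $i\in I$.

Choose integers $1\le d_a\le s-|A_a|$ for $a\in T$ as follows. If $|T|\ge r$, take them all equal to $1$. Otherwise, choose them with sum $r$. In both cases $\sum_a d_a\ge r$ and $\sum_a(d_a-1)\le\ell$. Envy-freeness gives $s-y_a(B_i)\le|A_a|$, and hence
$$y_a(B_i)\ge d_a\qquad(a\in T,\ i\in I).$$

For fixed $I$, $(B_i)$ and $(d_a)$, these events are independent. Their joint probability is at most $\prod_a(1-F_s(d_a))^\ell\le e^{-r\sigma_s\ell}$. There are at most $n^\ell$ choices of $I$, at most $(|T|+1)^\ell\le n^\ell$ choices of $(d_a)$, and at most $\binom ms^\ell\le(en)^{s\ell}$ choices of $(B_i)$. The union bound is at most $\sum_{\ell\ge1}(e^s/n)^\ell=o(1)$. ∎

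**Proof of Theorem 1(b).** The hypothesis and (1) give $s=O(\Lambda)$. Deficits are at most $1$, so $F_s(2)\ge p_{s-1}$ and $F_s(d)\ge p_{s-2}$ for $d\ge3$. By (2), there is a constant $s_1$ such that $p_{s-1}\ge2p_s$ and $p_{s-2}\ge sp_s$ for $s\ge s_1$. Thus $\sigma_s=p_s$ for $s\ge s_1$.

For $s<s_1$, use $\sigma_s\ge p_s/s$. If $C\ge s_1(s_1+3)$, then $k\sigma_s\ge(s+3)\log n$ in both cases. Apply Lemma 9 with $r=k$. ∎

## 4. Existence

We use the Hoeffding (Efron–Stein) decomposition $g=\sum_{T\subseteq[s]}g_T$ of $g\in L^2(\mu^s)$, where
$$g_T=\sum_{J\subseteq T}(-1)^{|T\setminus J|}\,\mathbb E[g\mid y_J].$$
Its terms are orthogonal, and $\mathbb E[g\mid y_J]=\sum_{T\subseteq J}g_T$.

A probability density $w$ with respect to $\mu^s$ is *balanced* if it is bounded, symmetric in its coordinates, and satisfies $\mathbb E[w\mid y_J]=1$ whenever $|J|\le2$.

### 4.1 A balanced density on safe bundles

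**Lemma 10.** If $s$ exceeds a suitable constant, there is a balanced density $w$ that vanishes when $\sum_ly_l<1+\eta$ and satisfies
$$\mathbb E(w-1)^2\le(1+1/s)p_s\le s^{-20}.$$

*Proof.* Let $b=\mathbf 1[\sum_ly_l<1+\eta]$. We construct a small function $h$ that vanishes where $b=1$ and has the same conditional expectations as $b$ given any two coordinates.

The function $\zeta(y)=1-\mathbf 1[y\ge1/2]/\mu([1/2,1])$ is bounded, has mean zero, and equals $1$ for $y<1/2$. For each $T$ with $|T|\le2$, choose disjoint triples $J_1,J_2,J_3\subseteq[s]\setminus T$ and set
$$\psi_T=\prod_{r=1}^3\Big(1-\prod_{l\in J_r}\zeta(y_l)\Big).$$
This vanishes unless each triple contains a coordinate at least $1/2$. In particular, it vanishes where $b=1$.

The function $b_T\psi_T-b_T$ is a sum of terms $\pm b_T\prod_{l\in J}\zeta(y_l)$ with $|J|\ge3$ and $J\cap T=\emptyset$. Each term has conditional expectation zero given any two coordinates. Therefore $h=\sum_{|T|\le2}b_T\psi_T$ has the two required properties. Averaging over permutations of the coordinates makes $h$ symmetric and preserves both.

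For $|T|\le2$ we have $|b_T|\le4F_{s-2}(1+\eta)$, and $|\psi_T|=O(1)$. So (1) gives $\|h\|_\infty\le e^{O(s)}/s!$. For large $s$, it follows that $\|h\|_\infty^2\le p_s/(2s)\le1$.

Thus $w=1-b+h$ is nonnegative, balanced, and zero where $b=1$. By (4),
$$\mathbb E(w-1)^2=\mathbb Eb+\mathbb Eh^2\le(1+1/s)p_s.$$
The last inequality of the lemma follows from (1). ∎

### 4.2 The planting is undetectable

Let $A=(A_1,\dots,A_q)$ be a random sequence of disjoint subsets of a finite set $U$, each of size $s$ or $0$. Identify $A$ with the set of pairs $\{(i,j):j\in A_i\}$. Say that $A$ is *$\theta$-spread* if $\Pr[H\subseteq A]\le\theta^{|H|}$ for every set $H$ of pairs.

Consider two laws for an array with $k$ rows and columns indexed by $U$. Under the *null law*, the entries are i.i.d. with law $\mu$. Under the *planted law*, we first sample $A$. In each row, the entries on each nonempty $A_i$ have law $w\,d\mu^s$, and each remaining entry has law $\mu$. All these draws are independent given $A$. Only the array is retained.

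**Lemma 11.** Fix $C_1>0$ and put $C_2=4C_1+12$. Suppose $k,q\le n$ and $\max(1200,100C_1)\le s\le\log n$. Let $w$ be balanced, put $\chi=\mathbb E(w-1)^2$, and let $A$ be $\theta$-spread. Assume
$$\chi\le s^{-20},\qquad k\chi\le(s-C_2)\log n,\qquad 2s\theta\log^2n\le n^{-1+C_1/s}.$$
Then the two laws have total variation distance $o(1)$, uniformly over these choices.

*Proof.* Let $L$ be the likelihood ratio. The distance is at most $\frac12\sqrt{\mathbb EL^2-1}$, with the expectation taken under the null law. If $A'$ is an independent copy of $A$, then
$$\mathbb EL^2=\mathbb E_{A,A'}Z^k,\qquad Z=\mathbb E_{y\sim\mu^U}\prod_iw(y_{A_i})\prod_iw(y_{A'_i}),$$
where empty bundles are omitted. We fix $A'$ and show that $\mathbb E_AZ^k\le1+o(1)$.

*Step 1: expansion.* Form a bipartite multigraph $G$. Its left and right vertices are the indices of the nonempty bundles of $A$ and $A'$, respectively. Each good in $A_i\cap A'_{i'}$ gives an edge between left vertex $i$ and right vertex $i'$. All degrees are at most $s$.

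Let $g=w-1$. For a vertex set $W$, let $z(W)$ be the expectation of the product of $g$ over the bundles in $W$. Then $Z=\sum_Wz(W)$, and $z$ factors over the components of $G[W]$. Hence
$$0\le Z\le\exp\Big(\sum_{W\ne\emptyset\text{ connected}}|z(W)|\Big).\tag{5}$$
We use three facts.

1. If $G[W]$ has a vertex of degree at most $2$, then $z(W)=0$. This follows from balance, by integrating out the goods of that bundle that lie in no other bundle of $W$.
2. We have $|z(W)|\le\chi^{|W|/2}$. This is Cauchy–Schwarz between the two sides, since the bundles on each side are disjoint.
3. If $W$ consists of two vertices joined by $t$ edges, then $0\le z(W)\le(t/s)^3\chi$.

For the third fact, put $a_r=\mathbb Eg_T^2$ for $|T|=r$. By symmetry and balance,
$$z(W)=\mathbb E\big(\mathbb E[g\mid y_1,\dots,y_t]\big)^2=\sum_{r\ge3}\binom tra_r,\qquad \chi=\sum_{r\ge3}\binom sra_r,$$
and $\binom tr\le(t/s)^3\binom sr$ for $r\ge3$.

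At most $s^{2v}$ connected $v$-sets contain a given vertex, as one sees by walking around a spanning tree. So sets of size greater than $\log n$ contribute at most $2n^2\sum_{v>\log n}s^{-8v}=o(1)$ to $k$ times the sum in (5).

Call $W$ a *cluster* if $|W|\le\log n$ and $G[W]$ is connected with minimum degree at least $3$. We have shown
$$Z^k\le\exp\Big(o(1)+\sum_{W\text{ cluster}}k|z(W)|\Big).$$

*Step 2: charging to disjoint clusters.* List the two-vertex clusters first, in decreasing order of their number of edges, and then all other clusters. Go through the list and select each cluster that is disjoint from those already selected. Charge $k|z(W)|$ to a selected cluster that meets $W$ and is no later than $W$ in the list.

The clusters of size at least $3$ through a given vertex have total charge at most
$$k\sum_{v\ge3}s^{2v}\chi^{v/2}\le2s^6\sqrt\chi\cdot k\chi\le0.01\log n.$$

Two-vertex clusters are charged only to two-vertex clusters. Suppose a selected one has $t$ edges, and put $x=t/s$. Each other two-vertex cluster charged to it has at most $t$ edges, and together they have at most $2(s-t)$ edges. By fact 3, the charge it receives from two-vertex clusters, including itself, is at most
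$$k\chi\,\frac{t^3+2t^2(s-t)}{s^3}=k\chi\,x^2(2-x).$$
Thus a selected cluster with $v$ vertices and $t$ edges receives at most $\phi(v,t)\log n$, where
$$\phi(2,t)=0.02+(s-C_2)x^2(2-x),\qquad \phi(v,t)=0.01v\quad(v\ge3).$$

*Step 3: counting.* Since $A'$ is fixed, the edges of a cluster are specified by a set $H\subseteq A$ of pairs. Let $\mathcal H$ be the family of all sets that can arise in this way, and write $\phi(H)$ for the corresponding value of $\phi$.

The selected clusters give disjoint members of $\mathcal H$. Summing over all families of disjoint members and using spreadness,
$$\mathbb E_AZ^k\le e^{o(1)}\prod_{H\in\mathcal H}\big(1+\theta^{|H|}n^{\phi(H)}\big).$$
It remains to show that $\sum_H\theta^{|H|}n^{\phi(H)}=o(1)$.

A member with $v$ vertices and $t$ edges has $t\ge3v/2$. It is determined by its vertices and, for each edge, two endpoints and a good in the right-hand bundle. So there are at most $(2n)^v(sv^2)^t\le n^v(2s\log^2n)^t$ such members. They contribute at most $n^{\xi}$ in total, where
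$$\xi=v-t+C_1t/s+\phi(v,t).$$

If $v\ge3$, then $\xi\le1.01v-0.99t\le-0.3t$. If $v=2$, then $3\le t\le s$ and
$$\xi=2.02+C_1x-t(1-x)^2-C_2x^2(2-x).$$
Note that $C_1x\le0.01t$. There are three cases.

* If $t<12$, then $x\le0.01$ and $\xi\le2.02-3\cdot0.97$.
* If $12\le t\le s/2$, then $\xi\le2.02-12\cdot0.24$.
* If $t>s/2$, then $\xi\le2.02+C_1-C_2/4$.

In each case $\xi\le-0.8$. The whole sum is at most $sn^{-0.8}+\sum_{t\ge3}tn^{-0.3t}=o(1)$. ∎

### 4.3 Proof of Theorem 1(a)

The hypothesis forces $s\ge C$, so we may assume that $s$ exceeds any required constant.

If $k\le n^{1/3}$, apply Lemma 8, condition on $U$, and use $y'$ as the small agents' deficits. If $k>n^{1/3}$, let $U$ be the set of all goods. In both cases $N=\lfloor|U|/s\rfloor$ satisfies $\max(q,n/2)\le N\le n$. Fix $s$ disjoint subsets of $U$ of size $N$, called *blocks*.

*A spread allocation for the large agents.* Put
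$$\delta=n^{-3/s}/s,\qquad \rho=2(\log^2n)/N,\qquad \theta=\rho/F(\delta).$$
By (3), with $C_1=3+7K$,
$$2s\theta\log^2n\le(\log n)^7\,n^{-1+3/s}\le n^{-1+C_1/s}.$$

Mark each pair consisting of a large agent and a good in a block with probability $\theta$, independently of everything else. Let $\Gamma$ be the graph of marked pairs with $y_{ij}\le\delta$. Its edges are independent and have probability $\rho$.

If, for every block, $\Gamma$ has a matching of all large agents into that block, choose such matchings by a fixed rule depending only on $\Gamma$. Let $A_i$ be the set of goods matched to $i$. Otherwise, let all $A_i$ be empty. Every pair in $A$ is marked. Hence $A$ is $\theta$-spread conditionally on *any* values of the large agents' deficits.

We claim that whp $A$ is nonempty and satisfies (E1). The matchings exist whp by Lemma 6, after adding $N-q$ dummy agents. They give $y_i(A_i)\le n^{-3/s}\le1$. Whp no two agents have three common neighbours in $\Gamma$, since $n^2m^3\rho^6=o(1)$.

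Condition on such a graph $\Gamma$, which determines $A$. The deficits on non-edges are independent, with densities at most $\beta/(1-\rho)\le2\beta$. If a large agent $i$ envies a large agent $i'$, then all her deficits on $A_{i'}$ are at most $n^{-3/s}$. At least $s-2$ of these are on non-edges. The probability of this is at most
$$(2\beta n^{-3/s})^{s-2}\le n^{-2.5+o(1)}.$$
A union bound over $i,i'$ proves the claim.

*Planting.* Take $w$ from Lemma 10. Form a planted instance by generating the large agents' deficits and $A$ as above, and then drawing the small agents' deficits on $U$ from the planted law with this $A$.

We have $k\chi\le(1+1/s)kp_s\le(s-C+1)\log n$. For $C$ large, Lemma 11 applies conditionally on the large agents' deficits. Hence the planted and true instances on $U$ are at total variation distance $o(1)$. In the planted instance, whp $A$ is nonempty and satisfies (E1) and (E3).

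If $k\le n^{1/3}$, such bundles therefore exist whp in the true instance. They partition $U$, and Lemma 8 supplies (E2).

If $k>n^{1/3}$, stay in the planted instance. Given a nonempty $A$, the small agents' deficits on the remaining $(s-1)k$ goods are i.i.d. with law $\mu$. Split these goods into $s-1$ sets of size $k$. By Lemma 6, whp the small agents can be matched to each set using deficits at most $k^{-0.9}$. Lemma 7 and $sk^{-0.9}\le\eta$ give (E2). So the planted instance has an EF allocation whp, and hence so does the true instance. ∎

## 5. Bounded bundles: proof of Theorem 2

**Monotonicity.** Take $Y_1,\dots,Y_s$, each with law $\mu$, whose sum is at least $\tau$, and put $V_l=F(Y_l)$. Define
$$Y'_l=F^{-1}\Big(\frac{1+sV_l}{s+1}\Big)\quad(l\le s),\qquad Y'_{s+1}=F^{-1}\Big(\frac{V_1}{s+1}\Big).$$
The density bounds give $Y'_l\ge Y_l+\varepsilon(1-Y_l)$ for $l\le s$, where $\varepsilon=\alpha/(\beta(s+1))$. After a uniformly random permutation, every coordinate of $Y'$ has law $\mu$. Thus $\tau_{s+1}\ge\tau_s+\varepsilon(s-\tau_s)$. This exceeds $\tau_s$, because $\tau_s\le s\,\mathbb EY_1<s$.

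**Part (b).** By Lemma 9, whp every EF allocation has shortfall $O(\log n)$. Its total excess $\sum_i\max(|A_i|-s,0)$ is at most its shortfall. So all but $O(\log n)$ goods lie in bundles of size exactly $s$. By the Dvoretzky–Kiefer–Wolfowitz inequality [2] and a union bound, whp every agent's empirical distribution function of deficits is within $n^{-1/3}$ of $F$ in supremum norm.

Suppose both events hold and an EF allocation exists. Since $k\ge1$, some agent $a$ holds at most $s-1$ goods. She has $y_a(A_i)\ge1$ for every bundle of size $s$. Choose such a bundle uniformly at random, and list her deficits on it in random order.

This random vector has sum at least $1$, and its marginal distribution functions are uniformly within $o(1)$ of $F$. Since the density is at least $\alpha$, a quantile coupling makes each marginal exactly $\mu$ while moving each coordinate by $o(1)$. So $\tau_s\ge1-o(1)$, a contradiction.

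**Part (a).** Here $s\ge3$. Take $Y_1,\dots,Y_s$, each with law $\mu$, whose sum is at least $\tau>1$. Put $V_l=F(Y_l)$ and fix a small $\varepsilon>0$. With probability $1-\varepsilon$, replace every $Y_l$ by $F^{-1}((1-\varepsilon)V_l)$. Otherwise, replace every $Y_l$ by $F^{-1}(1-\varepsilon+\varepsilon V_l)$. The marginals remain $\mu$.

Now round each coordinate down to a multiple of $\varepsilon$. For small $\varepsilon$, this gives a finitely supported law $\lambda$ on $s$-tuples such that:

* each marginal is the law of a rounded deficit;
* every tuple in the support has sum at least $1+\varepsilon$;
* some tuple in the support has all coordinates at least $2/3$.

Apply Lemma 8. The *type* of a remaining good $j$ is the vector of its $k$ rounded deficits $y'_{aj}$. A *pattern* is a $k\times s$ matrix $z$ whose rows lie in the support of $\lambda$. Its columns are types, and any $s$ goods with these respective types form a safe bundle.

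If $c_s$ is small, each pattern has probability $\lambda^k(z)\ge n^{-0.01}$. So there are at most $n^{0.01}$ patterns, and every possible type has probability at least $n^{-0.01}$. By Chernoff's bound, whp each type occurs at least $1-n^{-0.4}$ times its expected number among the $sq$ goods.

Because $\lambda$ has the correct marginals, we can then choose, for every pattern $z$, one block of
$$N_z=\lfloor(1-n^{-0.4})\,q\,\lambda^k(z)\rfloor\ge n^{0.98}$$
goods of each of its $s$ column types, with all blocks disjoint. This leaves $sr$ goods, where $r=q-\sum_zN_z=O(n^{0.6})$.

Let $z^*$ be a pattern whose entries are all at least $2/3$. Pool its blocks with the leftover goods. Divide the pool into $s$ equal blocks, putting all leftover goods in the first. A transversal of these blocks contains at least two goods with all $y'_{aj}\ge2/3$, so it is safe. Thus, for every pattern, every transversal of its $s$ blocks is safe.

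Split the large agents into groups, one per pattern, of the corresponding block sizes. None of these choices depends on their deficits. By Lemma 6, whp each group can be matched to each of its blocks using deficits at most $n^{-0.9}$. Lemma 7 gives (E1), Lemma 8 gives (E2), and (E3) holds by construction. ∎

## 6. The algorithm

Put $\delta=n^{-0.9}$. Let $S$ be the set of small agents if $k\le n/2$, and the set of all agents otherwise. Thus $|S|\le2k$. Split the goods into $s-1$ blocks of size $n$ and a last block of size $q$.

1. Match all agents to each of the first $s-3$ blocks, using pairs with $y_{ij}\le\delta$. Choose the matchings by a rule depending only on the graph of these pairs. Let $B_i$ be the set of goods given to $i$.
2. Set $D_i=\{a\in S\setminus\{i\}:y_a(B_i)<1+\eta\}$.
3. Match all agents to each of the next two blocks. Allow the pair $(i,j)$ when $y_{ij}\le\delta$ and $y_{aj}\ge2/3$ for every $a\in D_i$.
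4. Match the large agents to the last block. Require $y_{ij}\le\delta$ if $k\le n/2$, and use any matching otherwise.

To cover $s>K\Lambda$, also run round-robin, and return whichever output is EF. All of this takes polynomial time and requires no knowledge of $\mathcal D$.

The edges in Step 3 are dependent. The next lemma handles this.

**Lemma 12.** For each $\pi\in(0,1)$ there is $c_0>0$ with the following property. Suppose $S\subseteq[n]$, $P\le c_0$ and $|S|P\le c_0\log n$. For $i,j\in[n]$, let $D_i\subseteq S\setminus\{i\}$ contain each element with probability $P$, and let $T_j\subseteq[n]$ contain each element with probability $\pi$, all independently. Join left vertex $i$ to right vertex $j$ if $D_i\subseteq T_j$ and $i\notin T_j$. Whp this graph is $n^{0.95}$-robust.

*Proof.* Define $c_1$ by $\pi^{-c_1\log n}=n^{0.005}$, and call $i$ *light* if $|D_i|\le c_1\log n$. For small $c_0$, a given $i$ fails to be light with probability at most $(ec_0/c_1)^{c_1\log n}\le n^{-3}$. So whp every $i$ is light.

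*Nearly regular weights.* For $b,b'\in\{0,1\}$, define
$$\kappa(b,b')=1+\frac{(b-P)(b'-\pi)}{(1-P)\pi},$$
and put
$$M_{ij}=\frac{\mathbf 1[i\notin T_j]}{1-\pi}\prod_{a\in S\setminus\{i\}}\kappa\big(\mathbf 1[a\in D_i],\mathbf 1[a\in T_j]\big).$$
We have $\kappa(1,0)=0$, $\kappa(1,1)=1/\pi$ and $|\kappa(0,b')-1|\le2P/\pi$. So $M_{ij}=0$ on non-edges. For small $c_0$, we have $n^{-0.01}\le M_{ij}\le n^{0.01}$ on every edge with $i$ light.

Given a light $D_i$, the entries of row $i$ are independent with mean $1$. By Hoeffding's inequality, whp all row sums are $n\pm n^{0.6}$.

Given $T_j$, the entries of column $j$ are independent, with means $\mathbf 1[i\notin T_j]/(1-\pi)$. Whp these means sum to $n\pm n^{0.55}$ for every $j$. For small $c_0$, the conditional second moments are at most $(1-\pi)^{-2}(1+2P/\pi^2)^{|S|}\le n$. By Cauchy–Schwarz, multiplying $M_{ij}$ by $\mathbf 1[i\text{ light}]$ changes its conditional mean by at most $1/n$. Hoeffding's inequality for these truncated entries shows that whp all column sums are also $n\pm n^{0.6}$.

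*Common neighbours.* Call distinct $i,i'$ *compatible* if $i\notin D_{i'}$ and $i'\notin D_i$. For small $c_0$, whp each $i$ is incompatible with at most $n/5$ others. Given the sets $D_i$, each $j$ is a common neighbour of a compatible light pair independently, with probability at least $(1-\pi)^2n^{-0.01}$. So whp every compatible pair has at least $n^{0.98}$ common neighbours.

*Robustness.* Assume all these events. Let $|X|+|Y|=n+1$ and $x=\min(|X|,|Y|)$. Let $u$ and $u'$ be the total weights on $X\times Y$ and $X^c\times Y^c$.

The difference $u-u'$ is the weight of the rows in $X$ minus that of the columns in $Y^c$. It is also the weight of the columns in $Y$ minus that of the rows in $X^c$. One of these descriptions involves sets of sizes $x$ and $x-1$. Hence
$$u-u'\ge n-2xn^{0.6}.$$

One of $X,X^c$ has size at least $n/2$, and the other has size at least $x-1$. So $X\times X^c$ contains at least $(x-1)n/4$ compatible pairs. These give at least $(x-1)n^{1.98}/4$ two-edge paths from $X$ to $X^c$. Each path uses an edge in $X\times Y$ or $X^c\times Y^c$, and each edge lies on at most $n$ paths. Therefore
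$$u+u'\ge(x-1)n^{0.97}/4.$$
Adding the two inequalities gives $u\ge xn^{0.96}$. So there are at least $xn^{0.95}$ edges between $X$ and $Y$. ∎

**Proof of Theorem 3.** Steps 1 and 4 succeed whp by Lemma 6. Whp no two agents have three common neighbours in the graph of Step 1, since $n^2m^3(\beta\delta)^6=o(1)$.

Condition on such a graph, which determines the sets $B_i$. The deficits remain independent, and those on non-edges stochastically dominate $\mu$. For $a\ne i$, at least $s-5$ goods of $B_i$ are non-neighbours of $a$. So the events $\{a\in D_i\}$ are independent, each with probability at most
$$P=F_{s-5}(1+\eta)\le2p_{s-5}.$$
For the analysis, enlarge the sets $D_i$ at random so that these probabilities equal $P$. This only removes allowed pairs from Step 3.

For either block in Step 3, put $T_j=\{a:y_{aj}\ge2/3\}$ and $\pi=\mu([2/3,1])$. If $s_0$ is large and $c$ is small, Lemma 12 applies. Given all the sets $D_i$ and $T_j$, each edge of its graph has $y_{ij}\le\delta$ independently, with probability at least $\alpha n^{-0.9}$. By Lemma 6, Step 3 succeeds whp.

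It remains to check envy-freeness. Every agent has utility at least $(s-1)(1-\delta)\ge s-1-\eta$. Let $a\in S$ and $i\ne a$. If $a\notin D_i$, then $y_a(A_i)\ge1+\eta$ by definition. If $a\in D_i$, Step 3 gives $y_a(A_i)\ge4/3$. In both cases $u_a(A_i)\le s-1-\eta$, so $a$ envies nobody.

Agents outside $S$ exist only when $k\le n/2$. They are then the large agents, and each holds $s$ goods of deficit at most $\delta$. Their utility exceeds $s-1$, so they envy no small agent. By Lemma 7, whp they do not envy each other. ∎

## 7. Consequences

**Proof of Corollary 4.** The sequence $p_t$ is decreasing. By (1), $p_t=n^{-x+o(1)}$ when $t=(x+o(1))\Lambda$ for a fixed $x>0$. Parts (a) and (b) now follow from Theorems 1(b) and 3.

For (c), suppose $kp_s<(s+C)\log n$. By (2), for $r\ge1$,
$$kp_{s+r}\le\frac{(s+C)(\beta^2/\alpha)^r}{s(s+1)\cdots(s+r-1)}\log n\le\frac{(1+C)(\beta^2/\alpha)^r}{r!}\log n.$$
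This is at most $c\log n$ for a large constant $r\ge s_0$. Adding $(r+5)n$ goods leaves $k$ unchanged, so Theorem 3 applies with $C'=r+5$. ∎

**Proof of Proposition 5.** In round-robin, agents $1,\dots,q$ receive $s$ goods and the others receive $s-1$. Let $X^a_t$ be agent $a$'s utility for her own $t$-th pick, with $X^a_0=1$, and condition on all these values.

By [8, Lemma 3.2], for $i\le q<a$ and $1\le t\le s$, agent $a$'s utility for the $t$-th pick of $i$ has law $\mathcal D$ conditioned on $[0,X^a_{t-1}]$. These utilities are conditionally independent over $(a,i,t)$.

Each exceeds $X^a_{t-1}-1/s$ with probability at least $\alpha/s$. If this happens for all $t$, then
$$u_a(A_i)>\sum_{t=0}^{s-1}X^a_t-1=u_a(A_a).$$
So the allocation is EF with probability at most
$$\exp\big(-qk(\alpha/s)^s\big)\le\exp\big(-n^{\varepsilon-o(1)}\big)=o(1).\qquad∎$$
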